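\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{mathtools,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Thermodynamic laws and stability in space-times without horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static, spherical junction surface with no energy is known to carry an entropy proportional to its area, and a temperature proportional to the jump in surface gravity. We extend this to surfaces of arbitrary shape and motion, and show that between two different vacua the temperature can never reach zero. We then determine which spherical equilibria can persist. For a de Sitter or anti-de Sitter ball joined to Schwarzschild space we treat mode stability analytically, for any heat capacity of the surface and with full coupling to gravitational waves. At positive temperature, growing modes with multipole $l\geq2$ are absent if and only if the ratio of heat capacity to entropy lies in an interval which we give in closed form. This interval was previously known only numerically or in a decoupling approximation. A surface whose energy vanishes at all temperatures lies outside it, and has growth rates scaling as $l^2$. At negative temperature the surface is unstable for all but at most countably many heat capacities, with no exceptions when the sound speed lies strictly between zero and the speed of light.
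\end{abstract}

\maketitle

\section{Introduction}

The laws of black hole mechanics~\cite{BCH} owe much of their force to the fact that they are not tied to one solution. Any attempt to carry them over to space-times without horizons must therefore face two questions. Do the laws hold beyond the simplest geometry? And can the states they describe last long enough to be called equilibria?

Isichei and Magueijo~\cite{IM} recently made such an attempt, motivated by the gravastar~\cite{MM,VW}. They joined two static spherical metrics with $g_{tt}g_{rr}=-1$ along a timelike surface, which then has pressure but no energy. Reading this as an equation of state, they found an entropy $S=\alpha A$ and a temperature proportional to the jump in surface gravity. The temperature is positive for a de Sitter (dS) interior and negative for an anti-de Sitter (AdS) one, and they left open what this means for the third law. The same equation of state appears in the fluid dual to Rindler space~\cite{Rindler} and in the ``empty black holes'' of~\cite{SAM}. A global first law and a Smarr relation for rotating fluid shells have since been given in~\cite{DG}, and we do not repeat them.

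The second question has been studied in the gravastar literature. Shells whose energy and pressure are both positive are unstable to warping~\cite{YBP,PSP}, but those results do not cover zero energy. The zero-energy shell with a dS interior was perturbed by Pani et al.~\cite{Pani}, and the most complete treatment is by Macedo and Pani~\cite{MP}. They found a window of stability in the sound speed, in closed form when the shell is decoupled from gravitational radiation and numerically otherwise. Their search for growing modes covered a few multipoles and a bounded range of frequencies, and left aside an oscillatory instability reported in~\cite{Pani}. In this paper we solve the coupled problem exactly, and extend it to negative temperature.

We begin in Section~\ref{sec:laws} by removing all symmetry assumptions from the thermodynamics of~\cite{IM}. The area law and the formula for the temperature survive, and are joined by a zeroth law, a Clausius relation and a form of the third law. We also show that gluing Kerr--Schild metrics produces such surfaces, including rotating ones.

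In Section~\ref{sec:pert} we return to the sphere and allow the surface an arbitrary heat capacity $C$, the case of~\cite{IM} being $C=0$. We reduce its perturbations to a single dispersion relation. In Section~\ref{sec:stab} we count the growing solutions. The main result is the necessary and sufficient condition \eqref{main} on $C/S$ at positive temperature. We then prove that $C=0$ is unstable for either sign of the temperature, and that a generic heat capacity does not rescue a negative temperature.

We set $G=\hbar=c=k_B=1$.

\section{Timelike joints without symmetry}\label{sec:laws}

Let $\Sigma$ be any connected timelike junction, with unit normal $n^\mu$ pointing from ${\cal M}_-$ to ${\cal M}_+$, induced metric $\gamma_{ij}$ and extrinsic curvature $k_{ij}$. We write $[X]=X_+-X_-$ and $\bar X=(X_++X_-)/2$. The junction conditions~\cite{Israel} are
\begin{align}
&\text{(J1)}\quad [\gamma_{ij}]=0,\nn\\
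&\text{(J2)}\quad 8\pi S_{ij}=[k]\gamma_{ij}-[k_{ij}].\nn
\end{align}
For a perfect fluid $S_{ij}=\rho u_iu_j+p\,q_{ij}$, with $q_{ij}=\gamma_{ij}+u_iu_j$, and (J2) is equivalent to
\be\label{jump}
[k_{ij}]=-4\pi\rho\, q_{ij}-4\pi(\rho+2p)u_iu_j .
\ee
Hence $\Sigma$ is a zero-energy fluid exactly when $[k_{ij}]$ is proportional to the square of a timelike covector. On each side we define the surface gravity as the normal acceleration of the fluid, $\sg=-k_{ij}u^iu^j$, and the mean curvature in its rest frame as $\chi=q^{ij}k_{ij}$. The jumps of the Codazzi and Gauss equations are~\cite{Israel}
\begin{align}
D^jS_{ij}&=-[T_{in}],\label{codazzi}\\
p\bar\chi-\rho\bar\sg&=[T_{nn}],\label{gauss}
\end{align}
where $T_{\mu\nu}$ is the bulk stress tensor, and an index $n$ or $u$ denotes contraction with that vector.

As in~\cite{IM} we assume no conserved particle number, so that $\rho+p=Ts$ and $dp=s\,dT$. If $\rho$ vanishes identically, the entropy density $s$ is a constant $\alpha>0$, and $p=\alpha T$. The entropy on a cut of $\Sigma$ is the flux of $\alpha u^i$ through it. With \eqref{jump} we find
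\be\label{laws}
S=\alpha A,\qquad T=\frac{[\sg]}{8\pi\alpha},
\ee
where $A$ is now the area of the cut measured with the rest-frame metric $q_{ij}$. Also $[k]=8\pi p$, so the surface Lagrangian $p-[k]/8\pi$ used in~\cite{IM} vanishes on shell at every point. No symmetry has been used.

The other laws follow from the constraints. Projecting \eqref{codazzi} along $u^i$ gives
\be
T\,D_i(\alpha u^i)=[T_{un}].
\ee
The right hand side is the energy absorbed per unit area and proper time, so this is the Clausius relation. In vacuum the area is conserved, however the surface moves. When $[T_{in}]=0$, the transverse projection reads $q_i{}^jD_jp=-p\,u^jD_ju_i$. If $u^i=\xi^i/N$ for a Killing vector $\xi^i$ which preserves $p$, then $u^jD_ju_i=D_i\ln N$. It follows that $N[\sg]=8\pi\alpha NT$ is constant on $\Sigma$, which is the zeroth law. Finally $[\chi]=0$, and \eqref{gauss} becomes
\be\label{third}
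\alpha T\chi=[T_{nn}].
\ee
Between two vacua with different cosmological constants the right hand side is a non-zero constant. As long as $\Sigma$ stays smooth, $T$ cannot vanish anywhere, and so cannot change sign. For such surfaces the third law holds in its unattainability form, for both signs of $T$.

Zero-energy joints are plentiful. Take two Kerr--Schild metrics $g^\pm_{\mu\nu}=g^0_{\mu\nu}+2\phi_\pm\ell_\mu\ell_\nu$, with the same background and null vector, and glue them where $\phi_+=\phi_-$. Suppose that this surface is timelike and that $\ell\cdot n\neq0$. The metric is continuous, and
\be
[k_{ij}]=\tfrac12[\partial_ng_{ij}]=[\partial_n\phi]\,\ell_i\ell_j .
\ee
Since $\ell^\mu$ is null, its projection obeys $\ell_i\ell^i=-(\ell\cdot n)^2$. The joint is therefore a zero-energy fluid, with $u_i\propto\ell_i$ and $8\pi p=-(\ell\cdot n)^2[\partial_n\phi]$. The metrics of~\cite{IM} are the static spherical case.

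For a rotating example take the family of~\cite{GG}, with $\phi_\pm=r{\cal M}^\pm(r)/\varrho^2$ and $\varrho^2=r^2+a^2\cos^2\theta$. It includes Kerr, and a charged joint of this type goes back to L\'opez~\cite{Lopez}. Let the two mass functions take the same value ${\cal M}$ at $r_0$, with $\Delta=r_0^2+a^2-2r_0{\cal M}>0$. Then $\xi=\partial_t+a(r_0^2+a^2)^{-1}\partial_\varphi$, $N=\varrho\sqrt\Delta/(r_0^2+a^2)$ and $8\pi p=-r_0[{\cal M}']/(\varrho\sqrt\Delta)$. Thus
\be
S=4\pi\alpha(r_0^2+a^2),\quad NT=-\frac{r_0[{\cal M}']}{8\pi\alpha(r_0^2+a^2)} .
\ee
The area has the same form as that of a Kerr horizon, although the surface is timelike.

\section{Heat capacity and the perturbed joint}\label{sec:pert}

We now turn to the principal example of~\cite{IM}. The metric is $-fdt^2+dr^2/f+r^2d\Omega^2$, with
\be
f_+=1-\frac{2M}{r},\qquad f_-=1-\frac{2Mr^2}{r_0^3}.
\ee
From here on we measure lengths in units of $r_0$, and write
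\be
x=M/r_0,\qquad F=1-2x,
\ee
with $x<1/2$ and $x\neq0$. On the joint $\rho=0$, $\chi=2\sqrt F$, $\sqrt F\,\sg_+=x$, $\sqrt F\,\sg_-=-2x$ and $8\pi\sqrt Fp=3x$. The temperature has the sign of $x$.

This geometry requires $\rho=0$ only at the equilibrium temperature. Any fluid which meets this condition obeys \eqref{laws} in equilibrium, with $\alpha$ the equilibrium value of $s$. Such fluids differ in their heat capacity at fixed area, $C=A\,d\rho/dT$. Since $dp=s\,dT$, their perturbations satisfy
\be\label{eos}
\delta p=v^2\delta\rho,\qquad v^2=S/C .
\ee
We allow any real $v^2$, and also $v^2=\infty$, meaning $\delta\rho=0$. The latter is the equation of state of~\cite{IM}.

\subsection{The matching conditions}

A polar perturbation with $l\geq2$ reads, in Regge--Wheeler gauge,
\be
e^{\Gamma t}Y\Big(fHdt^2+2\Gamma B\,dt\,dr+\frac Hf dr^2+r^2Kd\Omega^2\Big),\nn
\ee
where $Y$ is a spherical harmonic. A growing mode has ${\rm Re}\,\Gamma>0$, is regular at the centre and decays at infinity. Let $L=l(l+1)/2$, $\lambda=L-1$ and $\partial_*=f\partial_r$, and define
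\begin{gather}
h=L-f+\tfrac12rf',\qquad \sigma^2=\frac{L(L-f)}{r^2},\nn\\
W=\frac1r\Big(L-f+\frac{\lambda f}{h}\Big).
\end{gather}
Thus $h_-=\lambda$ and $h_+=\lambda+3x/r$. We assume $\lambda+3x>0$, so that $h$ and $\sigma^2$ are positive in the exterior. This holds for all $l\geq2$ if $x>-2/3$, and for all but finitely many $l$ otherwise.

On each side the Einstein equations are equivalent to the Zerilli equation~\cite{Zerilli,Pani,MP}
\begin{gather}
\partial_*^2\Psi=(\Gamma^2+V)\Psi,\label{zer}\\
V=W^2-\partial_*W-\sigma^2=\frac{2f}{3r^2}\Big(h+\frac{\lambda^2(2\lambda+3)}{h^2}\Big),\nn
\end{gather}
with $K=\partial_*\Psi+W\Psi$, $fB=rK-h\Psi$ and $H=rK'-(h\Psi)'$. Note that $V>0$. Differentiating $K$, and using $W-L/r=\partial_*\ln h$, we obtain
\begin{align}
\partial_*K&=WK+(\Gamma^2-\sigma^2)\Psi,\label{id1}\\
f(rK'-H)&=\partial_*(h\Psi)=h(K-L\Psi/r).\label{id2}
\end{align}

Place the joint at $r=1+\delta r_\pm e^{\Gamma t}Y$. Tangential displacements can be removed on one side by a choice of coordinates on $\Sigma$. They then vanish on the other side, by the traceless angular and the time-angle components of (J1). Dropping the factor $e^{\Gamma t}Y$, we have
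\begin{gather}
\delta\gamma_{tt}=FH-f'\delta r,\qquad \delta\gamma_{ab}=(K+2\delta r)\Omega_{ab},\nn\\
X\equiv\sqrt F\,\delta\chi=2h\,\delta r+F(K'-H),\label{X}
\end{gather}
where $\Omega_{ab}$ is the unit sphere metric. The last equation is the expansion of $\chi=\sqrt{g^{rr}}\,\partial_r\ln g_{\theta\theta}+2L\,\delta r/\sqrt F$ at the displaced radius.

The traceless part of $\delta k_{ab}$ is that of $-\delta r\,\nabla_a\nabla_bY/\sqrt F$, so \eqref{jump} requires $[\delta r]=0$. Then (J1) gives $[K]=0$ and $F[H]=6x\,\delta r$. With $\epsilon=\delta\rho/p$, the condition $[\chi]=-8\pi\rho$ becomes
\be\label{Xjump}
[X]=[\partial_*K]=-3x\epsilon .
\ee
These are the conditions found in~\cite{Pani,MP}. From now on $h$ and $\sigma$ without an argument denote exterior values at $r=1$. Using \eqref{id1} and the continuity of $\sigma^2$,
\begin{gather}
(\Gamma^2-\sigma^2)[\Psi]=bK-3x\epsilon,\label{m1}\\
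b\equiv W_--W_+=\frac{3xF}{h},\qquad \sigma^2=L(\lambda+2x).\nn
\end{gather}

To find $\delta p$ we linearize \eqref{gauss}, whose right hand side is constant. With $\bar X=X_--3x\epsilon/2$ and $\sqrt F\,\bar\sg=-x/2$ this gives
\be\label{force}
2F\,\delta p/p+X_--x\epsilon=0 .
\ee
By \eqref{id2} and \eqref{X}, $X_\pm=h_\pm(K+2\delta r-L\Psi_\pm)$, so that $X_+/h-X_-/\lambda=-L[\Psi]$. Together with \eqref{Xjump}, this yields $X_-=\lambda Lh[\Psi]/(3x)-\lambda\epsilon$. The equation of state \eqref{eos} is therefore
\be\label{m2}
\mu\epsilon=\frac{\lambda Lh}{3x}[\Psi],\qquad \mu\equiv\lambda+x-2Fv^2 .
\ee
Eliminating $\epsilon$, we are left with
\begin{gather}
[K]=0,\qquad (\Gamma^2+\omega^2)[\Psi]=bK,\label{match}\\
\omega^2\equiv\frac{\lambda Lh}{\mu}-\sigma^2 .\label{omega}
\end{gather}
The real constant $\omega^2$ is the squared frequency of the decoupled shell found in~\cite{MP}, but no approximation has been made in \eqref{match}. For $C=0$ we have $\omega^2=-\sigma^2$. For $\mu=0$ the second condition is replaced by $[\Psi]=0$.

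These conditions are also sufficient. Given a solution, set $\delta r=F[H]/(6x)$. Then (J1) holds and $[\delta k_{ab}]$ is pure trace, so (J2) defines a perfect fluid to first order. This fluid obeys \eqref{m1} and \eqref{force} identically, and \eqref{match} then says that it obeys \eqref{eos}.

\subsection{The dispersion relation}

For ${\rm Re}\,\Gamma>0$, and for $\Gamma=0$, each side has one admissible solution of \eqref{zer} up to scale. Multiplying \eqref{zer} by $\Psi^*$ and integrating over that side gives
\be\label{green}
\mp\Psi_\pm^*\partial_*\Psi_\pm\big|_{r=1}=\int\Big(|\partial_*\Psi|^2+(\Gamma^2+V)|\Psi|^2\Big)dr_* .
\ee
The integral cannot vanish, so $\Psi_\pm(1)\neq0$. The same argument at any other radius shows that $\Psi_\pm$ has no zeros for $r>0$. We may thus define $m_\pm=\mp\partial_*\Psi_\pm/\Psi_\pm$ at $r=1$. Up to sign these are the Weyl functions of the two sides~\cite{Teschl}, and we need four of their properties.

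(i) They are holomorphic in $\Gamma^2$ off $(-\infty,0]$. By \eqref{green}, ${\rm Im}\,m_\pm$ has the sign of ${\rm Im}\,\Gamma^2$.

(ii) For real $\Gamma\geq0$, $m_\pm$ is the minimum of the integral in \eqref{green} over functions with $\Psi(1)=1$. It is therefore positive, and increases with $\Gamma$ and with $V$.

(iii) $m_\pm/\Gamma\to1$ as $|\Gamma|\to\infty$ with ${\rm Re}\,\Gamma^2\geq0$~\cite{Teschl}.

(iv) They are continuous at $\Gamma=0$ within ${\rm Re}\,\Gamma^2\geq0$. To see this, normalize to $\Psi(1)=1$ and note that the static solution $\Psi_0$ is square integrable. We have $m(\Gamma)-m(0)=\Gamma^2\int\Psi_\Gamma\Psi_0\,dr_*$. Also $\Psi_\Gamma={\cal D}({\cal D}+\Gamma^2)^{-1}\Psi_0$, where ${\cal D}=-\partial_*^2+V\geq0$ has Dirichlet conditions, so $\|\Psi_\Gamma\|\leq\|\Psi_0\|$.

On the joint $K_\pm=y_\pm\Psi_\pm$, with
\be
y_-=L+m_-,\qquad y_+=L-b-m_+ .
\ee
By (i) and (ii) $y_-\neq0$, so $[K]=0$ fixes $(\Psi_+,\Psi_-)\propto(y_-,y_+)$. A growing mode then exists precisely when
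\be\label{det}
(\Gamma^2+\omega^2)(y_--y_+)-b\,y_+y_-=0,
\ee
or, for $\mu=0$, when $y_+=y_-$. Wherever $y_+\neq y_-$ we can write \eqref{det} as
\be\label{disp}
\Gamma^2+\omega^2+bZ(\Gamma)=0,\qquad Z\equiv\frac{y_+y_-}{y_+-y_-}.
\ee
If ${\rm Im}\,\Gamma^2>0$, both $y_-$ and $-y_+$ lie in the upper half plane. So does $Z$, because $1/Z=1/y_--1/y_+$. Thus {\it ${\rm Im}\,Z$ has the sign of ${\rm Im}\,\Gamma^2$}, while the coupling $b$ has the sign of the temperature.

We shall also need the sign of $y_+$ for real $\Gamma$. Integrating \eqref{id1} inwards from infinity, with $\Psi_+(1)=1$, gives
\be
y_+=\int_{r>1} e^{-\int_1^rW dr/f}\big(\sigma^2(r)-\Gamma^2\big)\Psi_+\,dr_* .\nn
\ee
Here $\Psi_+>0$, and $\sigma^2(r)$ is positive and decreasing, since its derivative is $-2Lh(r)/r^3$. Hence
\be\label{signs}
y_+(0)>0,\qquad y_+(\sigma)<0 .
\ee

\section{The stability criterion}\label{sec:stab}

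\subsection{Positive temperature}

For $x>0$ we have $b>0$. The imaginary part of \eqref{disp} then cannot vanish unless $\Gamma^2$ is real, so every growing mode has real $\Gamma$. In particular, the oscillatory instability reported numerically in~\cite{Pani} for $v^2\gtrsim0.84$ cannot be a mode of this boundary value problem.

For real $\Gamma\geq0$ we have $y_--y_+=b+m_++m_->0$. There is thus no growing mode for $\mu=0$, and $Z$ is finite. Moreover
\be
dZ=\frac{y_+^2\,dm_-+y_-^2\,dm_+}{(y_--y_+)^2},\nn
\ee
so by (ii) and (iv) the function $\Gamma^2+bZ$ increases strictly from $bZ(0)$ to infinity. There is exactly one growing mode for each harmonic if $\omega^2<-bZ(0)$, and none otherwise.

It remains to find $Z(0)$, which is negative by \eqref{signs}. Setting $\Gamma=0$ in \eqref{id1} gives $\sigma^2/y_\pm=W_\pm-FK_\pm'/K_\pm$, and so
\be\label{Z0}
Z(0)=-\frac{\sigma^2}{F\cN_l-b},\qquad \cN_l\equiv-\Big[\frac{K'}{K}\Big]_{\Gamma=0},
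\ee
with $F\cN_l>b$. The static solutions can be written with Legendre functions of the second kind. Inside, \eqref{zer} becomes Legendre's equation in the variable $1/(r\sqrt{2x})$, and the regular solution is $\Psi_-=Q_l$. Outside, let $P(r)=Q_l(r/x-1)$, which obeys $(r^2fP')'=2LP$. Substitution shows that \eqref{id1} and \eqref{id2} are solved by
\begin{align}
K_+&=LP-rfP',\nn\\
h_+\Psi_+&=\big((\lambda+3)r-3x\big)P-\frac{2\lambda+3}{L}r^2fP',\nn
\end{align}
for which $K_+'=(L+f)P'-2LP/r$. The logarithmic derivatives $\nu_-=\Psi_-'/\Psi_-$ and $\nu_+=-P'/P$ on the joint are
\begin{align}
\nu_-&=-z_-\frac{Q_l'(z_-)}{Q_l(z_-)},& z_-&=\frac1{\sqrt{2x}},\nn\\
\nu_+&=-\frac1x\frac{Q_l'(z_+)}{Q_l(z_+)},& z_+&=\frac1x-1 .
\end{align}
In terms of them,
\be\label{N}
\cN_l=1+\frac{L(1+\nu_-)}{L+F\nu_-}+\frac{L(1+\nu_+)}{L+F\nu_+},
\ee
where the middle term is $K_-'/K_-$.

By \eqref{omega} and \eqref{Z0}, the condition $\omega^2\geq-bZ(0)$ reads $\lambda Lh/\mu\geq\sigma^2F\cN_l/(F\cN_l-b)$. Adding the stable case $\mu=0$, this is
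\be
0\leq\mu\leq\frac{\lambda(h-3x/\cN_l)}{\lambda+2x}.\nn
\ee
The multipole $l$ therefore has no growing polar mode if and only if
\be\label{window}
\frac{x}{2F}\,\frac{2x+3\lambda/\cN_l}{2x+\lambda}\;\leq\; v^2\;\leq\;\frac{\lambda+x}{2F}.
\ee

These windows are nested. The upper end clearly increases with $l$. For the lower end, note that $-(z^2-1)Q_l'/Q_l$ is the minimum of $\int_z^\infty\{(w^2-1)\psi'^2+2L\psi^2\}dw$ over functions with $\psi(z)=1$. Hence $\nu_\pm$ are positive and increase with $l$. Since $L>F$, the function $L(1+\nu)/(L+F\nu)$ exceeds one, and increases with both $L$ and $\nu$. So $\cN_l$ exceeds three and increases with $l$. The second fraction on the left of \eqref{window} is the average of $1$ and $3/\cN_l<1$ with weights $2x$ and $\lambda$, and therefore decreases with $l$.

The quadrupole thus decides the matter, and we arrive at our main result. {\it A positive temperature joint has no growing polar mode with $l\geq2$ if and only if}
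\be\label{main}
\frac{2(1-2x)}{2+x}\;\leq\;\frac CS\;\leq\;\frac{2(1-2x)(1+x)}{x\,(x+3/\cN_2)} .
\ee
The interval is never empty, since it contains $2F/x$. Its ends are elementary functions, because
\be
Q_2(z)=\frac{3z^2-1}{4}\ln\frac{z+1}{z-1}-\frac{3z}{2}.\nn
\ee

We can now compare with~\cite{MP}. Their decoupled window is \eqref{window} without the term in $\cN_l$. Its upper end is thus exact, but its lower end is not. For small $x$ we have $\cN_l\to2l+1$, and the true quadrupole threshold is $v^2\simeq3x/10$, whereas decoupling gives $x^2/2$. At $x=2/5$, Eq.~\eqref{N} gives $\cN_2\simeq12.271$ and $\cN_3\simeq17.166$. The lower ends of \eqref{window} are then $0.4603$ and $0.2886$. These agree to all quoted digits with the thresholds found numerically in Table~I of~\cite{MP}.

\subsection{Zero heat capacity}

The equation of state of~\cite{IM} violates \eqref{main} at every compactness, and we can locate its growing mode closely. With $\omega^2=-\sigma^2$, Eq.~\eqref{disp} reads $\sigma^2-\Gamma^2=bZ$.

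For $x>0$, Eq.~\eqref{signs} gives $Z(\sigma)>0$, so by monotonicity the root has $\Gamma<\sigma$. At the root $Z>0$, which implies $y_+<0$ and
\be
Z<|y_+|=m_+-L+b .\nn
\ee
The bracket in $V$ is a decreasing function of $h$ on $\lambda\leq h\leq\lambda+3/2$, so $V\leq2L$ in the exterior. An exponential trial function in (ii) then gives $m_+\leq\sqrt{\Gamma^2+2L}<L+1$, since $\Gamma<\sigma<L$. Hence $0<\sigma^2-\Gamma^2<b(1+b)$. Using $b<3/(8\lambda)\leq3/16$ we obtain
\be\label{rate}
L(\lambda+2x)-\frac1{2\lambda}<\Gamma^2<L(\lambda+2x).
\ee

For $x<0$ we have $b<0$. The left hand side of \eqref{det} is negative at $\Gamma=\sigma$, by \eqref{signs}, and behaves as $2\Gamma^3$ at large $\Gamma$, by (iii). There is therefore a root with $\Gamma>\sigma$.

In both cases the growth rate is at least of order $l^2/(2r_0)$ at large $l$. The amplification after any fixed time is unbounded in $l$, which is an instability of Hadamard type.

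\subsection{Negative temperature}

One might hope that a finite heat capacity also stabilizes the AdS interior. Take $x<0$ and $\mu\neq0$, and put $\zeta=\Gamma^2$. Equation \eqref{disp} becomes a fixed point problem,
\be
\zeta=\Phi(\zeta)\equiv-\omega^2+|b|Z,
\ee
where $\Phi$ maps the upper half plane holomorphically into itself. A fixed point there is a mode which grows while oscillating. If there is none, the Denjoy--Wolff theorem~\cite{Shapiro} leaves two possibilities. Either ${\rm Im}\,\Phi(\zeta)\geq{\rm Im}\,\zeta$ throughout the half plane, or there is a real $\zeta_0$ with $\Phi(\zeta_0+i\delta)\to\zeta_0$ as $\delta\to0^+$. The first is excluded by (iii), which gives $Z\sim\Gamma/2$ along the imaginary $\zeta$ axis. For the second there are three cases.

If $\zeta_0>0$, then $y_\pm$ are continuous at $\zeta_0$. The left hand side of \eqref{det} equals $(\zeta-\Phi)(y_--y_+)$, so it vanishes there, and we again have a growing mode.

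If $\zeta_0=0$, then $\omega^2=|b|Z(0)$, by (iv). This singles out at most one value of $\omega^2$.

If $\zeta_0<0$, the exterior solution tends to a purely outgoing wave, because $V$ is integrable at infinity. Its Wronskian with its complex conjugate is non-zero, so $y_+$ has a finite limit which is not real. The interior solution is entire in $\zeta$ and real for real $\zeta$, so $y_-(\zeta_0)$ is real or infinite. Since $1/Z=1/y_--1/y_+$, the limit of $Z$ can be real only if $y_-(\zeta_0)=0$. Then $Z\to0$, and $\omega^2=-\zeta_0$. The zeros of $y_-$ are discrete. At any of them $\partial_*\Psi_-=-L\Psi_-$ on the joint, and \eqref{green} shows that $-\zeta_0>\min V_-=2LF$.

Thus {\it at negative temperature every multipole $l\geq2$ with $\lambda+3x>0$ has a growing mode, except possibly for a countable set of values of $v^2$}.

The exceptions cannot stabilize matter with $0<v^2<1$. By \eqref{omega}, $\omega^2/(2LF)\to v^2$ as $l\to\infty$, so for large $l$ we have $\mu\neq0$ and $0<\omega^2<2LF$. This excludes $\zeta_0<0$. Also $b\to0$ while $m_-(0)$ increases with $l$, so eventually $y_-(0)>y_+(0)>0$. Then $Z(0)<0$, which excludes $\zeta_0=0$. All sufficiently high multipoles therefore grow. Our results are collected in Table~\ref{table}.

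\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|}\hline
Interior & Surface & Growing modes\\ \hline
dS ($T>0$) & $v^2$ obeys \eqref{window} & none\\ \hline
dS ($T>0$) & $v^2$ violates \eqref{window} & one, $\Gamma$ real\\ \hline
dS ($T>0$) & $C=0$ & one, obeying \eqref{rate}\\ \hline
AdS ($T<0$) & $C=0$ & at least one, $\Gamma>\sigma$\\ \hline
AdS ($T<0$) & generic $v^2$ & at least one\\ \hline
\end{tabular}
\caption{Growing polar modes for each harmonic with $l\geq2$ and $\lambda+3x>0$. Generic means outside a countable set.}\label{table}
\end{table}

\subsection{The remaining perturbations}

For axial perturbations with $l\geq2$, the Regge--Wheeler function and its derivative are continuous across the joint~\cite{Pani}. The potential is $2Lf/r^2$ inside and $2f(L-3x/r)/r^2$ outside. Both are positive, so the integration by parts leading to \eqref{green} excludes growing modes. The axial dipole is a conserved angular momentum.

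For polar $l=0,1$ and $\Gamma\neq0$ the bulk perturbations are pure gauge~\cite{Zerilli}, and we set them to zero. Then $X_\pm=2h_\pm\delta r_\pm$, while $[X]=-3x\epsilon$ and \eqref{force} still hold. For $l=0$ we have $[\delta r]=0$ by (J1), and for $l=1$ we have $h_-=0$. In either case $\epsilon=-2\delta r_+$ and $X_-=-\lambda\epsilon$, so \eqref{force} gives $\mu\epsilon=0$.

Unless $\mu=0$, it follows that $\delta\rho$, $\delta p$ and $\delta r_+$ vanish. So does $\delta u^i$, by \eqref{codazzi}. Both fundamental forms of $\Sigma$ are then unperturbed on each side, and the interior has at most been moved by an isometry. Within \eqref{main}, $\mu=0$ occurs only for $l=1$ and $C/S=2F/x$, where the equation of state fails to constrain the dipole. With this single value removed, \eqref{main} excludes growing modes in every sector.

\section{Conclusions}

The area law and the temperature found in~\cite{IM} hold for any zero-energy fluid joint, whatever its shape or motion, provided that area and acceleration are measured in the rest frame of the fluid. Between two different vacua, the Gauss constraint keeps the temperature from reaching zero. Negative temperatures therefore do not conflict with unattainability.

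What separates the two signs is stability. The sign of $T$ is the sign of the coupling $b$ between the surface and gravitational waves in \eqref{disp}. When it is positive the surface can be stable, and \eqref{main} says exactly when. In particular the surface needs a heat capacity of at least $2S(r_0-2M)/(2r_0+M)$. It may have zero energy in equilibrium, but not at all neighbouring temperatures. When $T$ is negative, no fluid with $0<v^2<1$ makes it stable.

Our stability results concern linear modes of an infinitely thin, perfect fluid surface on a spherical background. They do not address viscosity, finite thickness or non-linear evolution, and nothing here fixes the value of $\alpha$. Whether a window like \eqref{main} exists for the rotating joints of Section~\ref{sec:laws} remains open.

\end{document}
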